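\documentclass{amsart}
\usepackage{amssymb,enumerate,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\agr}{\operatorname{gr}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcu}{\mathcal{U}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spec}{\operatorname{Spec}}

\begin{document}

\title[Ulrich modules from smooth branches]{Ulrich modules from smooth branches\\ in dimension two}
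\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the theorem of Iyengar, Ma, and Walker that a
complete equidimensional local ring of dimension two, whose projectivized
tangent cone is geometrically reduced, has an Ulrich module that is locally
free of constant rank on the punctured spectrum. When the residue field is
algebraically closed the module is an explicit ideal: a power of the maximal
ideal intersected with the ideals of finitely many smooth branches. The proof
uses neither sheaf cohomology nor deformation theory.
\end{abstract}


\maketitle

\section{Introduction}
This paper gives a direct construction of the Ulrich modules whose existence,
in dimension two, was proved by Iyengar, Ma, and Walker~\cite{IMW}. We write
$(R,\fm,k)$ for a noetherian local ring, with its maximal ideal and residue
field, and set
\[
G\coloneqq\agr_\fm(R)=\bigoplus_{j\geqslant 0}\fm^j/\fm^{j+1}
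\quad\text{and}\quad E\coloneqq\proj G\,.
\]
As in \cite{IMW}, the field $k$ is taken to be infinite in the statement
below; Remark~\ref{re:hypotheses} removes this assumption.

\begin{theorem}
\label{thm:main}
Suppose that $R$ is complete and equidimensional of dimension two, and that $E$
is geometrically reduced over $k$. Then some Ulrich $R$-module $U$ is locally
free of constant rank $r>0$ on $\spec R\setminus\{\fm\}$. When $k$ is
algebraically closed one can take $r=1$ and, for any large enough integer $n$,
\[
U=\fm^n\cap\fp_1\cap\dots\cap\fp_s\,,
\]
where $s=\rank_k G_n$ and the $\fp_i$ are suitable primes with each $R/\fp_i$ a
discrete valuation ring.
\end{theorem}

Apart from the formula for $U$, this is \cite[Theorems~1.2 and~4.3]{IMW}. The
proof given there, the only earlier one we know of, has three steps. One finds
an Ulrich bundle on $E$. One extends it to the blowup of $\fm$, by obstruction
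theory and Grothendieck's existence theorem. Finally, an analysis of Koszul
homology sheaves in the derived category shows that the sections of the
extension form an Ulrich module.

The argument here rests on one short exact sequence. Choose $s$ regular points
of $E$ at which the forms of degree $n$ take arbitrary values, each in exactly
one way, and lift these points to smooth branches $\spec R/\fp_i$. Nakayama's
Lemma then gives an exact sequence
\[
0\longrightarrow U\longrightarrow\fm^n\longrightarrow
\prod_{i=1}^s R/\fp_i\longrightarrow 0\,.
\]
Reducing it modulo a superficial element $x$ yields
$U/xU\cong\fm^{n+1}/x\fm^n$. The module on the right is an Ulrich module of
dimension one, and hence $U$ is an Ulrich module of dimension two.

The ingredients have precedents. Brennan, Herzog, and Ulrich~\cite{BHU} showed
that high powers of the maximal ideal are Ulrich in dimension one, and
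Lemma~\ref{le:N} is a form of that fact. They also treated standard graded
Cohen-Macaulay domains of dimension two. Eisenbud and
Schreyer~\cite[Section~4]{ES} obtained Ulrich sheaves on curves from sheaves
without cohomology. Choosing points one at a time, as in
Lemma~\ref{le:points}, is the usual way to produce such a sheaf; this idea, and
that of passing to a finite extension of $k$, are taken from
\cite[Lemma~4.1]{IMW}. Lifting points of a closed fiber to curves, as in
Lemma~\ref{le:branch}, is a classical device; compare \cite[\S21.9]{EGA4} and,
for smooth curves on surface singularities, \cite{GL}. The contribution of this
paper is Proposition~\ref{pr:ideal}, which replaces the second and third steps
above.

The results on the Length Conjecture and on non-equidimensional rings in
\cite[Sections~5 and~6]{IMW} use the existence theorem only through its
statement, so they can be based on the present proof. The criterion
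\cite[Theorem~1.1]{IMW} behind the third step plays no role in our argument.
Since it is of interest in every dimension, a short proof of it is appended in
Section~\ref{se:sheaves}.

\section{Ulrich modules and superficial elements}
\label{se:prelim}
This section fixes notation and collects the elementary facts used in the
construction. An element is \emph{regular} on a module if it acts injectively.
For $x\in\fm$, its class in $G_1$ is denoted $x^*$.

\subsection*{Ulrich modules}
A nonzero finitely generated $R$-module $U$ is \emph{Ulrich} if it is maximal
Cohen-Macaulay and its multiplicity equals $\rank_k(U/\fm U)$. We use the
following standard test, where $d=\dim R$.

\begin{lemma}
\label{le:test}
A nonzero finitely generated $R$-module $U$ is Ulrich if there is a $U$-regular
sequence $\bs x=x_1,\dots,x_d$ in $\fm$ with $\fm U=(\bs x)U$.
\end{lemma}

\begin{proof}
The module $U$ has depth $d$, and $\fm^jU=(\bs x)^jU$ for all $j$. Regular
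sequences are quasi-regular \cite[Theorem~16.2]{Mat}, so
$\agr_\fm(U)\cong(U/\fm U)[X_1,\dots,X_d]$. This has multiplicity
$\rank_k(U/\fm U)$.
\end{proof}

\subsection*{Superficial elements}
From here to the end of Section~\ref{se:dim2} we assume $\dim R=2$. Consider
elements $x,y\in\fm$ and an integer $n\ge0$ such that, with
$\overline G\coloneqq G/x^*G$, the following conditions hold:
\begin{enumerate}[\quad\rm(S1)]
\item $x^*\colon G_j\to G_{j+1}$ is injective for all $j\ge n$;
\item $y^*\colon\overline G_j\to\overline G_{j+1}$ is bijective for all $j>n$.
\end{enumerate}
Such data exist when $k$ is infinite. Indeed, $G_1$ is then not a finite union
of proper subspaces. So one can choose $x^*$ outside the associated primes of
$G$ other than $G_{\geqslant1}$, and next $y^*$ outside the associated primes
of $\overline G$ other than $G_{\geqslant1}$. The modules $(0:_Gx^*)$ and
$(0:_{\overline G}y^*)$ have finite length, and so does
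$\overline G/y^*\overline G$, because $\dim G=2$. Thus (S1) and (S2) hold for
every large $n$.

We fix $x,y,n$ satisfying (S1) and (S2), and set
\[
N\coloneqq\fm^{n+1}/x\fm^n\,.
\]

\begin{lemma}
\label{le:N}
The element $x$ is regular on $\fm^n$, the element $y$ is regular on $N$, and
one has $N\ne0$ and $\fm N=yN$.
\end{lemma}

\begin{proof}
By Krull's intersection theorem, each nonzero $a\in\fm^n$ lies in
$\fm^j\setminus\fm^{j+1}$ for some $j\ge n$, and then $xa\notin\fm^{j+2}$ by
(S1). Hence $x$ is regular on $\fm^n$, and $x\fm^n\cap\fm^j=x\fm^{j-1}$ for
$j>n$. For $i\ge0$ and $j=n+1+i$ this equality gives
\[
\fm^iN/\fm^{i+1}N\cong\fm^j/(\fm^{j+1}+x\fm^{j-1})=\overline G_j\,.
\]
As $\dim\overline G\ge1$, it follows that $N\ne0$. By (S2), multiplication by
$y$ maps each $\fm^iN/\fm^{i+1}N$ bijectively onto the next one. Injectivity
and Krull's theorem show that $y$ is regular on $N$. Surjectivity for $i=0$
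reads $\fm N=yN+\fm^2N$, so $\fm N=yN$ by Nakayama's Lemma.
\end{proof}

\subsection*{A chart of the blowup}
Let $A\coloneqq R[\fm/x]$ be the subring of $R_x$ consisting of the fractions
$a/x^j$ with $a\in\fm^j$ and $j\ge0$. It is a finitely generated $R$-algebra on
which $x$ is regular, and
\[
\fm A=xA\quad\text{and}\quad A_x=R_x\,.
\]
Since $A$ is the degree zero part of the localization $R[\fm t]_{xt}$ of the
Rees algebra, reduction modulo $\fm$ identifies
\[
C\coloneqq A/xA
\]
with the degree zero part of $G_{x^*}$. Thus $\spec C$ is the open subscheme
$\{x^*\ne0\}$ of $E$. The map $\fm^n\to A$ given by $a\mapsto a/x^n$ induces
the $k$-linear map
\[
\theta\colon G_n\longrightarrow C\,,\qquad g\longmapsto g/(x^*)^n\,,
\]
and $\theta$ is injective by (S1).

\section{Ulrich modules from smooth branches}
\label{se:branches}
In this section $R$ is complete, and $x,y,n,A,C,\theta$ are as above. A
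\emph{regular $k$-point} of a $k$-algebra is a $k$-algebra homomorphism to $k$
such that the localization at its kernel is a regular local ring. We first lift
such a point of $C$ to a smooth branch; this is the only use of completeness.

\begin{lemma}
\label{le:branch}
Each regular $k$-point $\varepsilon$ of $C$ is the reduction modulo $x$ of a
ring homomorphism $\pi\colon A\to W$, where
\begin{enumerate}[\quad\rm(1)]
\item $W$ is a discrete valuation ring with uniformizer $x$ and residue field
$k$;
\item the composite $R\to A\to W$ is surjective;
\item the ring $R_\fp$ is regular, for $\fp$ the kernel of this composite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the kernel of $A\to C\xrightarrow{\varepsilon}k$. Since $x$ is
regular on $A_P$ and $A_P/xA_P$ is a regular local ring, $A_P$ is a regular
local ring with a regular system of parameters of the form $x,f_1,\dots,f_m$.
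The natural map $\pi\colon A\to W\coloneqq A_P/(f_1,\dots,f_m)$ reduces to
$\varepsilon$ and satisfies (1).

(2) As $R$ maps onto $W/xW=k$, each $w\in W$ has an expansion
$\sum_{j\geqslant0}a_jx^j$ with $a_j\in R$. This series converges in $R$, and
the image of its sum differs from $w$ by an element of
$\bigcap_j\fm^jW=\bigcap_jx^jW=0$.

(3) The prime $Q\coloneqq\ker\pi$ lies in $P$, contracts to $\fp$, and does not
contain $x$. Since $A_x=R_x$, one gets $R_\fp=A_Q$, which is a localization of
$A_P$.
\end{proof}

The next result is the heart of the proof.

\begin{proposition}
\label{pr:ideal}
Let $\varepsilon_1,\dots,\varepsilon_s$ be regular $k$-points of $C$ for which
the map
\begin{equation}
\label{eq:eval}
(\varepsilon_1\theta,\dots,\varepsilon_s\theta)\colon G_n\longrightarrow k^s
\end{equation}
is bijective. Let $\fp_1,\dots,\fp_s$ be the primes provided by
Lemma~\ref{le:branch}, and set
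\[
U\coloneqq\fm^n\cap\fp_1\cap\dots\cap\fp_s\,.
\]
\begin{enumerate}[\quad\rm(1)]
\item One has $U\ne0$, the sequence $x,y$ is $U$-regular, and $\fm U=(x,y)U$.
In particular, $U$ is an Ulrich module.
\item If $R$ is equidimensional, then $U_\fq\cong R_\fq$ for each prime
$\fq\ne\fm$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\pi_i\colon A\to W_i=R/\fp_i$ be the map lifting $\varepsilon_i$. The
$R$-module $V\coloneqq W_1\times\dots\times W_s$ is finitely generated, $x$ is
regular on it, and $\fm V=xV$. Consider the $R$-linear map
\[
\varphi\colon\fm^n\longrightarrow V\,,\qquad
a\longmapsto\big(\pi_1(a/x^n),\dots,\pi_s(a/x^n)\big)\,.
\]
Its kernel is $U$, since $x^n\pi_i(a/x^n)=\pi_i(a)$. Its reduction modulo $\fm$
is the bijection \eqref{eq:eval}, so $\varphi$ is surjective by Nakayama's
Lemma. As $x$ is regular on $V$, the snake lemma yields an exact sequence
\[
0\longrightarrow U/xU\longrightarrow\fm^n/x\fm^n\longrightarrow V/xV
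\longrightarrow0\,.
\]
The map onto $V/xV=k^s$ is the projection to $G_n=\fm^n/\fm^{n+1}$ followed by
the bijection \eqref{eq:eval}. Therefore
\[
U/xU\cong\fm^{n+1}/x\fm^n=N\,.
\]
Since $U\subseteq\fm^n$, all the claims follow from Lemmas~\ref{le:N}
and~\ref{le:test}.

(2) The only primes containing $\fp_i$ are $\fp_i$ and $\fm$. So $U_\fq=R_\fq$
if $\fq$ is none of the $\fp_i$, and $U_\fq=\fq R_\fq$ if it is one of them. In
the latter case $\dim R/\fq=1$, so $\fq$ is not a minimal prime, by
equidimensionality, and hence has height one. Then $R_\fq$ is a discrete
valuation ring, by Lemma~\ref{le:branch}(3), and $\fq R_\fq\cong R_\fq$.
\end{proof}

\begin{example}
Let $R=k[[x,y,z]]/(f)$, where $k$ is algebraically closed and the initial form
of $f$ is a squarefree cubic in which $z^3$ occurs. Conditions (S1) and (S2)
hold with $n=1$. Take three non-collinear regular points of the plane cubic
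$E$, away from the line $x^*=0$. By the proposition, the ideals of three
branches lifting them intersect in an Ulrich module of rank one, whatever the
higher order terms of $f$.
\end{example}

\section{Ulrich modules on rings with reduced exceptional fiber}
\label{se:dim2}
It remains to find points as in Proposition~\ref{pr:ideal}. This is where the
hypothesis on $E$ enters.

\begin{lemma}
\label{le:points}
Let $C$ be a geometrically reduced, finitely generated $k$-algebra and
$H\subseteq C$ a subspace of finite rank $s$. There exist a finite field
extension $\ell$ of $k$ and $s$ regular $\ell$-points of $\ell\otimes_kC$ such
that evaluation at these points is a bijection $\ell\otimes_kH\to\ell^s$.
\end{lemma}

\begin{proof}
Assume first that $k$ is algebraically closed. We induct on $s$, the case $s=0$
being trivial. Pick $h\ne0$ in $H$. Since $C$ is reduced, the open set
$\{h\ne0\}$ is nonempty and the regular locus of $\spec C$ is open and dense.
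By the Nullstellensatz their intersection contains a $k$-point
$\varepsilon_1$. Induction, applied to $H\cap\ker\varepsilon_1$, supplies $s-1$
further regular points. Evaluation at all $s$ points is injective on $H$, hence
bijective.

In general, apply this to $\overline k\otimes_kC$. The values of the resulting
points on a finite set of generators of $C$ lie in a finite extension $\ell$ of
$k$, so the points come from $\ell$-points of $\ell\otimes_kC$. Evaluation is
bijective over $\ell$ because it is so over $\overline k$. The points are
regular because regularity descends along flat local homomorphisms
\cite[Theorem~23.7]{Mat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $x,y$ such that (S1) and (S2) hold for all large $n$, and fix such an
$n$. The algebra $C$ is geometrically reduced, as $\spec C$ is open in $E$.
Apply Lemma~\ref{le:points} to the subspace $\theta(G_n)\cong G_n$ to get a
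field $\ell$ and $s$ points. If $\ell=k$, as happens when $k$ is algebraically
closed, Proposition~\ref{pr:ideal} completes the proof.

In general, set $r\coloneqq[\ell:k]$. There is an $R$-algebra $S$, free of rank
$r$ over $R$, with $S/\fm S=\ell$: for a simple extension $\ell=k[T]/(f)$ take
$R[T]/(F)$ with $F$ a monic lift of $f$, and otherwise iterate. The ring $S$ is
complete and local, with maximal ideal $\fm S$. It is equidimensional of
dimension two, because it is finite over $R$ and, by flatness, its minimal
primes contract to minimal primes of $R$. Flatness also gives
$\agr_{\fm S}(S)=\ell\otimes_kG$. Hence $x,y,n$ satisfy (S1) and (S2) over $S$,
and the analogues of $C$ and $\theta$ are $\ell\otimes_kC$ and
$\ell\otimes_k\theta$.

Proposition~\ref{pr:ideal} thus applies to $S$. It yields a nonzero ideal $U$
of $S$ on which $x,y$ is a regular sequence and for which $\fm U=(x,y)U$. By
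Lemma~\ref{le:test}, the $R$-module $U$ is Ulrich. For a prime $\fq\ne\fm$ of
$R$, part (2) of the proposition shows that $U_\fq$ is locally free of rank one
over the semilocal ring $S_\fq=R_\fq\otimes_RS$. Therefore
$U_\fq\cong S_\fq\cong R_\fq^{\,r}$.
\end{proof}

\begin{remark}
\label{re:hypotheses}
The field $k$ was assumed infinite only to choose $x$ and $y$. If $k$ is
finite, linear forms satisfying (S1) and (S2) exist in $\overline k\otimes_kG$,
and so in $\ell\otimes_kG$ for some finite extension $\ell$. Running the proof
over the corresponding ring $S$, and restricting scalars as in its last
paragraph, shows that the theorem holds for finite $k$ too. Moreover,
equidimensionality was used only to prove local freeness.
\end{remark}

\section{Ulrich modules and Ulrich sheaves in any dimension}
\label{se:sheaves}
This section, which is not needed for Theorem~\ref{thm:main}, reproves
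\cite[Theorems~1.1 and~3.1]{IMW}. Let $R$ be any local ring of dimension
$d\ge1$ with $k$ infinite, and let $B$ be the blowup of $\fm$, so that $E$ is
cut out in $B$ by $\fm\mco_B=\mco_B(1)$. A nonzero coherent sheaf $\mcu$ on $E$
is \emph{Ulrich} if $\hh^*(E,\mcu(t))=0$ for $1-d\le t\le-1$. A coherent sheaf
$\mcf$ on $B$ \emph{extends} $\mcu$ if the natural map $\mcf(1)\to\mcf$ fits in
an exact sequence
\begin{equation}
\label{eq:extension}
0\longrightarrow\mcf(1)\longrightarrow\mcf\longrightarrow\mcu
\longrightarrow0\,.
\end{equation}

\begin{theorem}
The following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item If $M$ is an Ulrich module, then $\agr_\fm(M)$ defines an Ulrich sheaf on
$E$, and $\bigoplus_j\fm^jM$ defines a sheaf on $B$ that extends it.
\item If $\mcf$ extends an Ulrich sheaf $\mcu$, then $\hh^q(B,\mcf)=0$ for
$q\ge1$, and $\hh^0(B,\mcf)$ is an Ulrich module.
\end{enumerate}
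\end{theorem}

\begin{proof}
Let $\bs x=x_1,\dots,x_d$ generate a reduction of $\fm$.

(1) This argument is essentially that of \cite[Lemma~2.2]{IMWZ}. The sequence
$\bs x$ is $M$-regular, so the length of $M/(\bs x)M$ is the multiplicity of
$M$, whence $\fm M=(\bs x)M$. As in Lemma~\ref{le:test}, one gets
$\agr_\fm(M)\cong(M/\fm M)[X_1,\dots,X_d]$. The associated sheaf pushes forward
to a nonzero trivial bundle along the finite map $E\to\mathbb P^{d-1}_k$
defined by $\bs x$, so it is Ulrich. The inclusions
$\fm^{j+1}M\subseteq\fm^jM$ give \eqref{eq:extension}.

(2) Since $\dim E=d-1$, one has $\hh^q(E,\mcu(-q))=0$ for all $q\ge1$. By
Castelnuovo-Mumford regularity \cite[Lecture~14]{Mum}, this implies that $\mcu$
is globally generated and that $\mcu(t)$ has no higher cohomology for $t\ge0$.
Thus $\mcu(t)$ has no higher cohomology for $t\ge1-d$. By
\eqref{eq:extension}, the maps
\[
\hh^q(B,\mcf(t+1))\longrightarrow\hh^q(B,\mcf(t))
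\]
are then surjective for $q\ge1$ and $t\ge1-d$. Serre vanishing and descending
induction on $t$ give $\hh^q(B,\mcf(t))=0$ in this range.

The $R$-modules $M_t\coloneqq\hh^0(B,\mcf(t))$ are finitely generated, and
$M_t/M_{t+1}\cong\hh^0(E,\mcu(t))$ for $t\ge1-d$. Hence
$M_{1-d}=\dots=M_0\eqqcolon M$, and $M/M_1$ is a nonzero $k$-vector space. The
elements $\bs x$ generate $\mco_B(1)$, so the Koszul complex
\[
0\longrightarrow\mcf(1-d)\longrightarrow\cdots\longrightarrow
\mcf(-1)^{\binom d2}\longrightarrow\mcf^{d}\longrightarrow\mcf(1)
\longrightarrow0
\]
is exact. Its terms have no higher cohomology, so it stays exact on global
sections. The result is the Koszul complex of $\bs x$ on $M$, with its last
term replaced by $M_1\subseteq M$. Therefore $\bs x$ is $M$-regular and
$(\bs x)M=M_1\supseteq\fm M$. Now apply Lemma~\ref{le:test}.
\end{proof}

\end{document}
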